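\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\f}{\mathbf{f}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RE}{\mathop{\mathrm{Re}}}
\newcommand{\IM}{\mathop{\mathrm{Im}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}

\begin{document}

\title{Constructive description of Hardy--Sobolev spaces in pseudoconvex domains: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A criterion for the constructive description}
\institute{}
\maketitle

\begin{abstract}
Let $\Omega\subset\Cn$ be a bounded pseudoconvex domain with smooth boundary and let $V$ be the Siciak extremal function of $\overline\Omega$. We prove that the Hardy--Sobolev spaces $H^s_p(\Omega)$, $0<p\le2$, $s>0$, are described by the existence of polynomials $P_k$ of degree at most $2^k$ with
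\[
\Big(\sum_{k=1}^\infty 2^{2ks}|f-P_k|^2\Big)^{1/2}\in L^p(\dom)
\]
if and only if $V\ge c\min\{\dist(\cdot,\Omega),1\}$ for some $c>0$. The direct theorem extends to Lipschitz domains and holds in every bounded convex domain. We also give a smooth domain in $\C^2$ with polynomially convex closure in which Jackson's theorem fails for all $0<p\le\infty$ and all $s>0$.
\end{abstract}

\section{Introduction}

Since the work of Jackson and Bernstein, smoothness has been measured by the rate of polynomial approximation. Dyn'kin \cite{D81} described the holomorphic Besov and Sobolev classes of planar domains in this way. In several variables, Shirokov treated H\"older classes in strictly pseudoconvex domains and in certain convex domains \cite{Sh89,Sh93,Sh06}, and Rotkevich treated Besov and Hardy--Sobolev spaces \cite{R16,R19,R20}. The main theorem of \cite{R20} concerns a strictly pseudoconvex Runge domain of class $C^2$, an exponent $1<p<\infty$ and an integer $s\ge1$. It says that $f\in H^s_p(\Omega)$ exactly when there are polynomials $P_k$, $\deg P_k\le2^k$, such that
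\begin{equation}\label{eq:D}
\int_\dom\Big(\sum_{k=1}^\infty 2^{2ks}|f-P_k|^2\Big)^{p/2}d\sigma<\infty .
\end{equation}

Here we ask which domains admit such a description. The proofs just cited estimate explicit reproducing kernels, which are not available in a general pseudoconvex domain. For $p\le2$ the answer is given by the extremal function
\[
V(z)=\sup\Big\{\frac{\log|P(z)|}{\deg P}:\ \deg P\ge1,\ \max_{\overline\Omega}|P|\le1\Big\}.
\]

\begin{definition}
A bounded domain $\Omega$ satisfies the \emph{\L ojasiewicz--Siciak inequality with exponent one} if, for some $c>0$,
\begin{equation}\tag{LS}\label{LS}
V(z)\ge c\min\{\dist(z,\Omega),1\},\qquad z\in\Cn .
\end{equation}
It is \emph{regular} if $\overline\Omega$ is polynomially convex and $\dist(\cdot,\Omega)$ is comparable near $\overline\Omega$ to a continuous plurisubharmonic function.
\end{definition}

For $C^2$ domains these two conditions are equivalent. Every bounded convex domain is regular, because the distance to it is a convex function. A domain with polynomially convex closure is regular if it has a $C^1$ defining function that is plurisubharmonic near the boundary.

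Our main result is Theorem~\ref{thm:main}: \emph{a smooth bounded pseudoconvex domain admits the description \eqref{eq:D} for all $0<p\le2$ and $s>0$ if and only if it satisfies \eqref{LS}.} No finite type or convexity is assumed. When $\overline\Omega$ is polynomially convex, Jackson's estimate in $L^2$ for a single $s$ already forces \eqref{LS}. Sufficiency needs only a $C^2$ boundary (Theorem~\ref{thm:C2}), and a closely related description holds in every regular Lipschitz domain (Theorem~\ref{thm:Lip}). Polynomial convexity alone is not enough, even for H\"older classes (Theorem~\ref{thm:worm}). We do not prove sufficiency for $p>2$, so that part of \cite{R20} is not covered here.

For planar compact sets, Bia\l as-Cie\.z and Eggink \cite{BE} related \L ojasiewicz--Siciak inequalities to Jackson-type estimates of all orders with a fixed loss of derivatives. The description \eqref{eq:D} allows no such loss.

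\section{Main notations and definitions}

Throughout, $\Omega\subset\Cn$ is a bounded Lipschitz domain, $K=\overline\Omega$, and
\[
\delta(z)=\dist(z,K),\qquad d(z)=\dist(z,\dom).
\]
We write $\mu$ for Lebesgue measure, $\sigma$ for surface measure, $B(x,t)$ for Euclidean balls, and $\PP_N$ for the polynomials of degree at most $N$. The vector of all derivatives of order $m$ of a holomorphic function $f$ is $\nabla^mf$. ``Smooth'' means $C^\infty$, and ``psh'' means plurisubharmonic. The constants in $\lesssim$ and $\asymp$ depend only on the domain and on fixed exponents.

If $\dom$ is smooth, $\rho$ is a defining function and $\nn(x)$ is the outer unit normal. At each boundary point there are local holomorphic coordinates $\zeta=(\zeta',\zeta_n)$, with unitary differential at that point, in which $\Omega$ has the defining function
\begin{equation}\label{eq:normal}
\rho_0=\RE\zeta_n+\phi(\zeta',\IM\zeta_n),\qquad \phi=\sum_{j<n}\mu_j|\zeta_j|^2+O(|\zeta|^3).
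\end{equation}

\subsection{Area integrals and Hardy--Sobolev spaces}

Let $\Gamma(x)=\{w\in\Omega:|w-x|<a\,d(w)\}$, where the aperture $a$ is large. The Hardy space $H^p(\Omega)$ consists of the holomorphic functions with $\sup_{\Gamma(x)}|f|\in L^p(\sigma)$. We identify them with their nontangential limits. For $s>0$ put $m_0=\lfloor s\rfloor+1$ and
\[
\mathcal A_sf(x)^2=\int_{\Gamma(x)}|\nabla^{m_0}f|^2\,d^{\,2(m_0-s)-2n}\,d\mu,\qquad
\|f\|_{p,s}=\max_{B_0}|f|+\|\mathcal A_sf\|_{L^p(\sigma)},
\]
where $B_0\subset\Omega$ is a fixed closed ball. This defines $H^s_p(\Omega)\subset H^p(\Omega)$ for $0<p<\infty$. The space does not depend on the aperture \cite{CMS}. For integer $s$ it consists of the functions with $\nabla^sf\in H^p$, by Dahlberg's area theorem \cite{Da80}. We let $H^s_\infty$ be the holomorphic H\"older--Zygmund class, given by $|\nabla^{m_0}f|=O(d^{\,s-m_0})$.

Let $M$ be the Hardy--Littlewood maximal operator on $\dom$, and let $M_rg=(M|g|^r)^{1/r}$. The Poisson integral of $g$ is $O(M_2g(x))$ in $\Gamma(x)$ \cite{Da77}. Since $|Q|^{r/2}$ is subharmonic for a polynomial $Q$, it follows that
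\begin{equation}\label{eq:max}
\sup_{\Gamma(x)}|Q|\lesssim M_rQ(x),\qquad r>0 .
\end{equation}
By the Fefferman--Stein theorem \cite{FS}, $M_r$ is bounded on $L^p(\sigma;\ell^2)$ when $r<\min\{p,2\}$ and $p<\infty$.

\begin{lemma}\label{lm:Bern}
If $\dom\in C^2$, $Q\in\PP_N$ and $r,p>0$, then
\[
\sup_{B(x,2/N)}|Q|\lesssim M_rQ(x)\quad(x\in\dom),\qquad
\max_K(|Q|+|\nabla Q|)\lesssim N^{C}\|Q\|_{L^p(\sigma)} .
\]
\end{lemma}

\begin{proof}
Let $B(x',R)\subset\Omega$ be a ball of fixed radius touching $\dom$ at $x$, and let $B'=B(x',R-R/(2N))$. The Poisson kernel of $\Omega$ is $O(d(w)|w-y|^{-2n})$. Hence
\[
|Q(w)|^r\lesssim(1+N|w-x|)^{2n}M_rQ(x)^r,\qquad w\in\overline{B'} .
\]
A point of $B(x,2/N)\setminus B'$ has the form $x'+\lambda_0(z'-x')$ with $z'\in\partial B'$ and $1\le\lambda_0\le1+C/N$. The function $\log|Q(x'+\lambda(z'-x'))|-N\log|\lambda|$ is subharmonic in $1<|\lambda|\le\infty$. On the unit circle it is at most $\log M_rQ(x)+C\log(2+N|\lambda-1|)$. The Poisson integral of the last term at $\lambda_0$ is bounded, which proves the first estimate.

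For $r=p/2$ and $y\in\dom$ this gives $|Q(y)|+N^{-1}|\nabla Q(y)|\lesssim M_rQ(x)$ for all $x\in\dom\cap B(y,1/N)$. Integrating the $p$-th power in $x$ proves the second estimate.\qed
\end{proof}

\subsection{The extremal function}

We use the following facts from \cite{Kl}. The function $V$ is the supremum of the psh functions $u\le\log^+|z|+O(1)$ on $\Cn$ with $u\le0$ on $K$. Its zero set is the polynomial hull $\widehat K$. If $V$ tends to $0$ at $K$, then it is continuous and psh.

\begin{lemma}\label{lm:V}
\begin{enumerate}
\item If $\Omega$ is regular, there is a continuous psh function $u$ on $\Cn$ such that $u\asymp\delta$ on bounded sets and $u=\log(|z|/R)$ for large $|z|$, with some $R>0$. In particular, \eqref{LS} holds.
\item If $\dom\in C^2$, then $V\lesssim\delta$, and \eqref{LS} implies that $\Omega$ is regular. Moreover, for $x\in\dom$ and small $t$,
\begin{equation}\label{eq:slope}
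V(z)\lesssim\frac{\delta(z)}t\sup_{B(x,t)}V,\qquad z\in B(x,t/4).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $u_0\asymp\delta$ be continuous and psh near $\overline U$, where $U$ is a bounded neighbourhood of $K$. Choose finitely many polynomials $q_j$ such that $u_1=\max_j\log|q_j|$ is negative on $K$ and at least $1$ outside $U$. Let $K\subset B(0,R)$. For small $\eps$ take $u=\max\{\eps^2u_0,\eps u_1,\log(|z|/R)\}$, omitting the first term outside $U$.

2. Comparison with the extremal functions of interior tangent balls gives $V\lesssim\delta$. So under \eqref{LS} the function $V$ itself shows that $\Omega$ is regular. For \eqref{eq:slope} we may assume $0<\delta(z)<t/8$. Let $B(x',t/8)\subset\Omega$ touch $\dom$ at the point nearest to $z$. Now apply the two-constants theorem to the subharmonic function $V$ in the shell $t/8<|w-x'|<t/4$, which lies in $B(x,t)$.\qed
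\end{proof}

\subsection{Weighted $L^2$ theorems}

Let $X\subset\C^N$ be a bounded pseudoconvex open set and let $\psi$ be psh on $X$. By H\"ormander's theorem \cite{H}, every $\dbar$-closed $(0,1)$-form $g$ on $X$ equals $\dbar e$ with $\int|e|^2e^{-\psi}\le C\int|g|^2e^{-\psi}$. By the Ohsawa--Takegoshi theorem \cite{OT}, if $L$ is a complex affine subspace, every holomorphic function $g$ on $X\cap L$ has a holomorphic extension $G$ with $\int_X|G|^2e^{-\psi}\le C\int_{X\cap L}|g|^2e^{-\psi}$. In both theorems the right-hand side is assumed finite, and $C$ depends only on $N$ and a bound for the diameter of $X$.

\section{Estimates of local continuations}\label{sec:local}

In this section and the next, $\Omega$ is a regular Lipschitz domain, $0<p\le2$, $s>0$ and $\|f\|_{p,s}\le1$. Fix an integer $m$ with $b=m-s>1/p$. With $u$ from Lemma~\ref{lm:V}, put
\[
t_k=2^{-k},\qquad D_k=\{u<t_k\}.
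\]
The sets $D_k$ are pseudoconvex, and $\delta\lesssim t_k$ on $D_k$.

Cover $K$ by finitely many balls $B(a_i,r_i)$ with the following property. Either $B(a_i,5r_i)\subset\Omega$, or in this larger ball $\Omega$ is the region above a Lipschitz graph in the direction of a unit vector $v_i$. In the first case let $v_i$ be any unit vector. For some $c_0>0$ we then have
\begin{equation}\label{eq:inward}
z+\tau v_i\in\Omega,\qquad d(z+\tau v_i)\ge c_0(\tau+d(z))
\end{equation}
whenever $z\in K\cap B(a_i,4r_i)$ and $0<\tau\le c_0$.

For $1/2\le r\le1$ let $U^r_i=B(a_i,2rr_i)$. For each pair $\alpha=(i,j)$ with $U_i^{1/2}\cap U_j^{1/2}\ne\emptyset$, including $i=j$, define the convex sets
\begin{gather*}
\Sigma_\alpha=\{\tau v_i+\tau'v_j:\ \tau,\tau'\ge0,\ A\le\tau+\tau'\le2A\},\\
Y_\alpha^r=\Sigma_\alpha+B(0,r),\qquad U^r_\alpha=U_i^r\cap U_j^r .
\end{gather*}
Applying \eqref{eq:inward} twice, we can fix first $A$ and then $k_0$ so large that
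\[
z+t_ky\in\Omega\cap B(a_i,3r_i),\qquad d(z+t_ky)\ge t_k
\]
for $k\ge k_0$, $z\in D_k\cap U^1_\alpha$ and $y\in Y^1_\alpha$. We also arrange that $c_1=At_{k_0}\le c_0$ and $D_{k_0}\Subset\bigcup_iU_i^{1/2}$. Put
\[
g_{k\alpha}(z,y)=t_k^b\,\nabla^mf(z+t_ky),\qquad
S^r_{k\alpha}(z)^2=1+\sum_{l=k_0}^k\ \sup_{y\in Y^r_\alpha}|g_{l\alpha}(z,y)|^2 .
\]
The functions $g_{k\alpha}$ are holomorphic. They will control the differences between local Taylor continuations of $f$ to $D_k$.

\begin{lemma}\label{lm:energy}
Uniformly in $r\in[1/2,1]$,
\[
\sum_{k\ge k_0}t_k^{-1}\int_{(D_k\cap U_\alpha^r)\times Y^r_\alpha}|g_{k\alpha}|^2(S^r_{k\alpha})^{p-2}\,d\mu\lesssim1 .
\]
\end{lemma}

\begin{proof}
Fix $y\in Y^r_\alpha$ and use $w=z+t_ky$ as the variable of integration. Write $F=|\nabla^mf|$ and $v=v_i$. Choose $c_2<t_{k_0}$ so small that $d(w)<c_2$ implies $w=x+\tau_0v$ with $x\in\dom\cap B(a_i,4r_i)$ and $0<\tau_0<c_1$. The points with $d(w)\ge c_2$ contribute at most $C\sum t_k^{2b-1}\lesssim1$.

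For the remaining points, $k>k_0$ and $t_k\le\tau_0$. Let $0<\tau<c_1$. By the definition of $\Sigma_\alpha$, we have $t_ky+\tau v\in t_lY^r_\alpha$ for some $l\in[k_0,k]$ with $t_l\asymp t_k+\tau$. Since $t_k+\tau\ge(t_k/\tau_0)(\tau_0+\tau)$, this gives
\[
S^r_{k\alpha}(z)^2\gtrsim\int_0^{c_1}(t_k+\tau)^{2b-1}F(w+\tau v)^2d\tau\ge(t_k/\tau_0)^{2b}I(x,\tau_0),
\]
where $I(x,\tau_0)=\int_{\tau_0}^{c_1}\tau^{2b-1}F(x+\tau v)^2d\tau$. Therefore
\[
t_k^{-1}|g_{k\alpha}|^2(S^r_{k\alpha})^{p-2}\lesssim(t_k/\tau_0)^{bp-1}\,\tau_0^{2b-1}F(x+\tau_0v)^2\,I(x,\tau_0)^{p/2-1}.
\]
(If $I=0$, the left side vanishes.) As $bp>1$, the sum over $k$ with $t_k\le\tau_0$ is at most a constant times $-\partial_{\tau_0}I^{p/2}$. Its integral over $\tau_0$ and $x$ is at most $\int I(x,0)^{p/2}d\sigma(x)$. Finally, $I(x,0)\lesssim\mathcal A_sf(x)^2$ by \eqref{eq:inward} and the Cauchy estimates.\qed
\end{proof}

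\section{Plurisubharmonic majorants}\label{sec:weights}

The weights in Lemma~\ref{lm:energy} are defined only locally. We now dominate them by global weights whose logarithms are psh. These will live on balanced domains in $\C^{n+1}$, where holomorphic functions expand in homogeneous polynomials. The construction combines Siciak's homogenization (see \cite{Kl}) with Oka's device of extending from a diagonal. The iteration is modelled on the proof of the $L^p$ extension theorem by Berndtsson and P\u aun \cite{BP}.

For $Z=(z_0,z)\in\C^{n+1}$ let $\Theta(Z)=|z_0|e^{u(z/z_0)}$. This function extends continuously to $z_0=0$ by $|z|/R$, and $\log\Theta$ is psh. Thus
\[
\DD_k=\{\Theta<e^{t_k}\}
\]
is a bounded balanced pseudoconvex domain. Its slice $z_0=1$ is $D_k$, and $|z_0|<e^{t_k}$ on $\DD_k$. For $x\in K$ let $T^r_k(x)$ be the open $rc_3t_k$-neighbourhood of the circle $\{e^{i\theta}(1,x)\}$. Since $u\lesssim\delta$, we can fix $c_3>0$ so that $T^1_k(x)\subset\DD_k$ for all $k$ and $x$. The measure $\nu=\sigma+\mu|_\Omega$ satisfies
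\begin{equation}\label{eq:nu}
\nu\{x:Z\in T_k^1(x)\}\lesssim t_k^{2n-1},
\end{equation}
because all such points $x$ lie within $Ct_k$ of $z/z_0$.

Fix $k_1>k_0$. In this section $k$ runs over $[k_0,k_1]$, and no constant depends on $k_1$.

\begin{definition}
A \emph{weight} is a sequence $\omega=(\omega_k)$ of continuous functions $\omega_k\ge1$ on $\DD_k$ such that $\log\omega_k$ is psh and $\omega_{k-1}\le\omega_k$ on $\DD_k$. It is \emph{$r$-admissible} if $\omega_k(1,z)\ge S^r_{k\alpha}(z)$ on $D_k\cap U^r_\alpha$ for all $k$ and $\alpha$. We put
\[
\omega^*_r(x)=\max_k\sup_{T^r_k(x)}\omega_k,\qquad[\omega]_r=\int_K(\omega_r^*)^p\,d\nu .
\]
\end{definition}

\begin{lemma}\label{lm:ext}
Let $1/4\le r<r'\le1$ and let $\omega$ be a weight. Let $W$ be a convex domain of bounded diameter in $\C^{2n}$, and let $W'\subset W$ satisfy $\dist(W',\partial W)\gtrsim r'-r$. Suppose that $g_k$ are holomorphic on $D_k\times W$ and
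\[
\sum_kt_k^{-1}\int_{D_k\times W}|g_k|^2\omega_k(1,z)^{p-2}\,d\mu\lesssim1 .
\]
Then there are holomorphic functions $G_k$ on $\DD_k\times W$, equal to $g_k$ for $z_0=1$, such that
\[
\int_K\Big(\sum_k\sup_{T^r_k(x)\times W'}|G_k|^2\Big)^{p/2}d\nu(x)\lesssim(r'-r)^{-C}[\omega]_{r'}^{1-p/2}.
\]
The same holds when the parameter domain $W$ is absent.
\end{lemma}

\begin{proof}
The map $\xi=e^{t_k}(z_0-1)/(e^{2t_k}-z_0)$ sends $\{|z_0|<e^{t_k}\}$ onto the unit disc, with $\xi(1)=0$ and $\xi'(1)\asymp t_k^{-1}$. Use $\xi$ as a coordinate in place of $z_0$. Extend $g_k/\xi'(1)$ from $\{\xi=0\}$ by the Ohsawa--Takegoshi theorem with $\psi=(2-p)\log\omega_k$, and multiply the result by $\xi'(z_0)$. We obtain extensions $G_k$ with
\begin{equation}\label{eq:G}
\sum_kt_k^{-3}\int_{\DD_k\times W}|G_k|^2\omega_k^{p-2}\,d\mu\lesssim1 .
\end{equation}
Put
\[
E(x)=\sum_kt_k^{-2n-2}\int_{T^{r'}_k(x)\times W}|G_k|^2\omega_k^{p-2}\,d\mu .
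\]
Then $\int E\,d\nu\lesssim1$ by \eqref{eq:nu} and \eqref{eq:G}. The mean value inequality gives
\[
\sum_k\sup_{T^r_k(x)\times W'}|G_k|^2\lesssim(r'-r)^{-6n-2}\,\omega^*_{r'}(x)^{2-p}E(x).
\]
Raise this to the power $p/2$ and apply H\"older's inequality.\qed
\end{proof}

\begin{lemma}\label{lm:weight}
There is a $\frac12$-admissible weight with $[\omega]_{1/2}\lesssim1$.
\end{lemma}

\begin{proof}
Let $N(r)$ be the infimum of $[\omega]_r$ over all $r$-admissible weights. Clearly $N(r)\ge\nu(K)$. Since $k_1$ is finite, a large constant is an admissible weight. So $N$ is bounded on $[1/2,1]$, for the moment by a number depending on $k_1$.

Let $1/2\le r<r'\le1$ and let $\omega$ be $r'$-admissible. Regard $g_{k\alpha}(z,y)$ as a function on the subspace $\{w=z\}$ of
\[
\{(z,w,y)\in D_k\times U^{r'}_\alpha\times Y^{r'}_\alpha\}.
\]
Extend its components to the whole product by the Ohsawa--Takegoshi theorem with $\psi=(2-p)\log\omega_k(1,z)$. By Lemma~\ref{lm:energy} and admissibility, the extensions satisfy the hypothesis of Lemma~\ref{lm:ext} with $W=U^{r'}_\alpha\times Y^{r'}_\alpha$. That lemma gives functions $G_{k\alpha}(Z,w,y)$ with $G_{k\alpha}((1,z),z,y)=g_{k\alpha}(z,y)$. Define
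\[
\omega_k'(Z)^2=1+\sum_\alpha\sum_{l=k_0}^k\ \sup_{U^r_\alpha\times Y^r_\alpha}|G_{l\alpha}(Z,\cdot,\cdot)|^2 .
\]
Plurisubharmonicity of the logarithm is preserved by sums and by these suprema. Hence $\omega'$ is a weight, and it is $r$-admissible. Lemma~\ref{lm:ext} bounds $[\omega']_r$ and yields
\[
N(r)\lesssim(r'-r)^{-C}N(r')^{1-p/2}.
\]
For $N_i=N(1-2^{-i})$ this says that $\log N_i\le Ci+(1-p/2)\log N_{i+1}$. The sequence $\log N_i$ is bounded, so iteration gives $\log N_1\le C\sum_{i\ge1}i(1-p/2)^{i-1}$.\qed
\end{proof}

\section{Polynomial approximation in regular domains}

\begin{theorem}\label{thm:Lip}
Let $\Omega$ be a regular Lipschitz domain, for instance any bounded convex domain. Let $0<p\le2$ and $s>0$. Then $f\in H^s_p(\Omega)$ if and only if there are $P_k\in\PP_{2^k}$ converging to $f$ locally uniformly in $\Omega$ such that
\begin{equation}\label{eq:ball}
\int_\dom\Big(\sum_{k=1}^\infty2^{2ks}\sup_{B(x,2^{-k})}|P_{k+1}-P_k|^2\Big)^{p/2}d\sigma(x)<\infty .
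\end{equation}
Any such polynomials also satisfy \eqref{eq:D}.
\end{theorem}

\begin{proof}
Let $\|f\|_{p,s}\le1$. Fix $k_1$ and take $\omega$ from Lemma~\ref{lm:weight}.

\emph{Holomorphic continuation.} As in the pseudoanalytic continuation of \cite{D81,R20}, we start from Taylor polynomials. For $z\in D_k\cap U_i^{1/2}$ let $f_{ki}(z)$ be the value at $z$ of the Taylor polynomial of $f$ of order $m-1$ with centre $z+At_kv_i$. This function is holomorphic in $z$. The gradient of such a Taylor polynomial with respect to its centre $w$ is $O(|z-w|^{m-1}|\nabla^mf(w)|)$. Moving the centre inside the convex set $z+t_k\Sigma_\alpha$, where $\alpha=(i,j)$, we get
\[
|f_{ki}-f_{kj}|^2+|f_{ki}-f_{k-1,i}|^2\lesssim t_k^{2s}\int_{Y_\alpha^{1/2}}|g_{k\alpha}(\cdot,y)|^2d\mu(y)
\quad\text{on }D_k\cap U^{1/2}_\alpha .
\]
The second term is omitted when $k=k_0$.

Choose $\chi_i\in C_0^\infty(U_i^{1/2})$ with $\sum\chi_i=1$ on $D_{k_0}$, and put $\f_k=\sum\chi_if_{ki}$. On $D_k\cap U_j^{1/2}$ we have $\dbar\f_k=\sum_i(f_{ki}-f_{kj})\dbar\chi_i$. Lemma~\ref{lm:energy} and H\"ormander's theorem give functions $e_k$ on $D_k$ with $\dbar e_k=\dbar\f_k$ and
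\begin{equation}\label{eq:e}
\sum_kt_k^{-1-2s}\int_{D_k}|e_k|^2\omega_k(1,z)^{p-2}\,d\mu\lesssim1 .
\end{equation}
The functions $f_k=\f_k-e_k$ are holomorphic on $D_k$. By H\"older's inequality and $[\omega]_{1/2}\lesssim1$, we have $\|e_k\|_{L^p(\Omega)}\lesssim t_k^s$. Therefore
\begin{equation}\label{eq:conv}
\|f-f_k\|_{L^p(E)}\le C_E\,t_k^s\qquad\text{for every compact }E\subset\Omega .
\end{equation}

\emph{Passage to polynomials.} Put $\varphi_{k_0}=f_{k_0}$ and $\varphi_k=f_k-f_{k-1}$ for $k>k_0$. Since $\omega_k\ge\omega_{k-1}$ and $\f_{k_0}$ is bounded, the estimates above show that \eqref{eq:e} holds with $\varphi_k$ in place of $e_k$. Lemma~\ref{lm:ext}, applied to $t_k^{-s}\varphi_k$, gives extensions $\Phi_k$ of $\varphi_k$ to $\DD_k$ with
\begin{equation}\label{eq:mk}
\int_K\Big(\sum_kt_k^{-2s}\Phi_k^*(x)^2\Big)^{p/2}d\nu(x)\lesssim1,\qquad \Phi^*_k(x)=\sup_{T_k^{1/4}(x)}|\Phi_k| .
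\end{equation}
Let $c_4>0$ be small, $R_k=1+c_4t_k$, $x\in K$ and $|z-x|\le c_4t_k$. The homogeneous expansion of $\Phi_k$ gives
\[
\Phi_k(\lambda,\lambda z)=\sum_{l\ge0}q_{kl}(z)\lambda^l,\qquad q_{kl}\in\PP_l,\quad|\lambda|\le R_k .
\]
On $|\lambda|=R_k$ this function is bounded by $\Phi_k^*(x)$. For $L=2^j$ we use Babenko's means \cite{Ba},
\[
P_{kj}=\sum_{l<L}\big(1-R_k^{2(l-L)}\big)q_{kl}.
\]
Then $\varphi_k-P_{kj}=R_k^{-L}\sum_lR_k^{-|l-L|}R_k^lq_{kl}$. The last sum is the integral of $\Phi_k(R_ke^{i\theta}(1,z))e^{-iL\theta}$ against a Poisson kernel. Hence
\[
|\varphi_k(z)-P_{kj}(z)|\le e^{-c2^{j-k}}\Phi_k^*(x).
\]

For $k_0\le j\le k_1$ put $P_j=\sum_{k\le j}P_{kj}\in\PP_{2^j}$. We obtain
\[
|f_j-P_j|\le\sum_{k\le j}e^{-c2^{j-k}}\Phi_k^*(x)\qquad\text{on }B(x,c_4t_j).
\]
By Young's inequality and \eqref{eq:mk}, the integral in \eqref{eq:ball}, taken with radii $c_4t_{k+1}$ and with $k_0\le k<k_1$, is bounded independently of $k_1$. For the same reason, \eqref{eq:conv} holds with $P_k$ in place of $f_k$. In particular, each $P_k$ stays in a bounded subset of $\PP_{2^k}$ as $k_1\to\infty$. Pass to a diagonal subsequence and use Fatou's lemma. A fixed shift of the index, with the first polynomials set to zero, then gives \eqref{eq:ball}.

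\emph{The converse.} Assume \eqref{eq:ball}. Put $Q_k=P_{k+1}-P_k$ and $Q_k^*(x)=\sup_{B(x,2^{-k})}|Q_k|$, and let $r=p/2$. Let $w\in\Gamma(x)$ with $d(w)\asymp2^{-j}$. If $w\in B(x,2^{-k-1})$, apply the Cauchy estimate in $B(x,2^{-k})$. Otherwise apply it in $B(w,d(w)/2)$ and use \eqref{eq:max} with a larger aperture. In both cases
\[
|\nabla^{m_0}Q_k(w)|\lesssim2^{m_0\min\{j,k\}}M_rQ_k^*(x).
\]
With $\eps=\min\{s,m_0-s\}$ it follows that
\[
2^{-j(m_0-s)}|\nabla^{m_0}(f-P_1)(w)|\lesssim\sum_k2^{-\eps|j-k|}2^{ks}M_rQ_k^*(x).
\]
Thus $\mathcal A_s(f-P_1)^2\lesssim\sum_k(2^{ks}M_rQ_k^*)^2$, and $f\in H^s_p$ by the Fefferman--Stein theorem.

Moreover, by \eqref{eq:max} the series $\sum Q_k$ converges uniformly in $\Gamma(x)$ for almost every $x$. So $|f-P_k|\le\sum_{j\ge k}Q_j^*$ almost everywhere on $\dom$, and Young's inequality gives \eqref{eq:D}.\qed
\end{proof}

\begin{theorem}\label{thm:C2}
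Let $\Omega$ be a bounded $C^2$ domain satisfying \eqref{LS}, and let $0<p\le2$, $s>0$. A function $f\in H^p(\Omega)$ belongs to $H^s_p(\Omega)$ if and only if \eqref{eq:D} holds for some $P_k\in\PP_{2^k}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:V} the domain is regular, so Theorem~\ref{thm:Lip} gives the polynomials. Conversely, \eqref{eq:D} implies that $P_k\to f$ in $H^p$. It also implies \eqref{eq:ball}, by Lemma~\ref{lm:Bern} and the Fefferman--Stein theorem.\qed
\end{proof}

\section{A criterion for the constructive description}\label{sec:main}

We say that \emph{Jackson's theorem holds for $(p,s)$} if every $f\in H^s_p(\Omega)$ satisfies
\[
E_N(f)_p=\inf_{P\in\PP_N}\|f-P\|_{L^p(\sigma)}=O(N^{-s}).
\]
By Baire's theorem this is equivalent to $E_N(f)_p\lesssim N^{-s}\|f\|_{p,s}$.

\begin{theorem}\label{thm:main}
For a bounded pseudoconvex domain $\Omega\subset\Cn$ with smooth boundary, the following are equivalent.
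\begin{enumerate}
\item[(a)] $\Omega$ satisfies \eqref{LS}.
\item[(b)] $\Omega$ is regular.
\item[(c)] For all $0<p\le2$ and $s>0$, the space $H^s_p(\Omega)$ consists exactly of the functions $f\in H^p(\Omega)$ that satisfy \eqref{eq:D} for some $P_k\in\PP_{2^k}$.
\item[(d)] $\overline\Omega$ is polynomially convex, and Jackson's theorem holds for $(2,s)$ with some $s>0$.
\end{enumerate}
If the strictly pseudoconvex points are dense in $\dom$, the exponent $2$ in (d) may be replaced by any $p\in(0,2]$. In that case (d) with any $p\in(0,\infty]$ implies (a).
\end{theorem}

Necessity is proved in two steps. First, Jackson's theorem forces $V$ to be large somewhere in each ball centred on $\dom$ (Lemma~\ref{lm:weak}). The next theorem turns this into a pointwise bound. Its proof is postponed to Section~\ref{sec:mono}.

\begin{theorem}\label{thm:mono}
Let $\Omega$ be a smooth bounded pseudoconvex domain with polynomially convex closure. There is $c>0$ such that
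\[
V(x+t\nn(x))\ge c\sup_{B(x,ct)}V,\qquad x\in\dom,\quad0<t<c .
\]
\end{theorem}

For $x_0\in\dom$ and $h>0$ we write
\[
z(\lambda)=x_0+h\lambda\nn(x_0),\qquad\Pi_h=\{\lambda\in\C:\RE\lambda\le-1,\ |\lambda|\le2h^{-1/3}\}.
\]
As $h\to0$, we have $d(z(\lambda))=h(|\RE\lambda|+o(1))$ uniformly on $\Pi_h$ and on $\Pi_h+\frac12$.

\begin{lemma}\label{lm:blow}
Let $V\le\eps\delta$ on a ball $B$, and let $A\ge1$. Suppose that along a sequence $h\to0$ there are points $x_0\in\dom$ with $B(x_0,3h^{2/3})\subset B$ and polynomials $Q$ such that
\begin{enumerate}
\item $\deg Q\le A/h$ and $\log\max_K|Q|\le O(\log(1/h))$;
\item $|Q(z(\lambda))|\le A$ on $\Pi_h$;
\item the oscillation of $Q(z(\lambda))$ on $[-A,-1]$ is at least $1/A$.
\end{enumerate}
Then $\eps\ge cA^{-4}$, where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Consider $F(\lambda)=Q(z(\lambda))$ in the half-disc $\{\RE\lambda>-1,\ |\lambda+1|<h^{-1/3}\}$. On its diameter $|F|\le A$. On its arc, the definition of $V$ gives $\log|F|\le O(\log(1/h))+2A\eps h^{-1/3}$. The harmonic measure of the arc at $\lambda$ is at most $Ch^{1/3}|\lambda+1|$. Therefore
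\[
\log|F(\lambda)|\le\log A+(CA\eps+o(1))|\lambda+1|
\]
in the half-disc. A subsequence thus converges to an entire function of exponential type at most $CA\eps$, bounded by $A$ in $\RE\lambda\le-1$. By Bernstein's inequality on vertical lines, its derivative in that half-plane is at most $CA^2\eps$. Its oscillation on $[-A,-1]$ is at least $1/A$, so $1/A\le CA^3\eps$.\qed
\end{proof}

To construct such polynomials we use four known facts about a smooth bounded pseudoconvex domain. Let $\kappa(z)$ be the norm of evaluation at $z$ on the holomorphic functions in $L^2(\Omega)$.
\begin{enumerate}
\item[(B1)] $d^{-1}\lesssim\kappa\lesssim d^{-n}$. The lower bound is from \cite{OT}.
\item[(B2)] Localization \cite{JP}: for fixed $r_0>0$, if $x_0\in\dom$ and $g$ is holomorphic in $\Omega\cap B(x_0,r_0)$, then $|g|\lesssim\kappa\,\|g\|_{L^2(\Omega\cap B(x_0,r_0))}$ in $\Omega\cap B(x_0,r_0/2)$.
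\item[(B3)] For some $\gamma>0$, the Bergman projection $\mathcal B$ is bounded on $L^2(d^{\pm2\gamma}d\mu)$ \cite{BC}.
\item[(B4)] For each integer $l\ge1$ there is a projection of $L^2(\Omega)$ onto its holomorphic functions that is bounded on both $L^2(\Omega)$ and the Sobolev space $W^l(\Omega)$ \cite{Ko}.
\end{enumerate}

\begin{lemma}\label{lm:weak}
Let $\Omega$ be a smooth bounded pseudoconvex domain, and let Jackson's theorem hold for some $(p,s)$. Assume that $p=2$ or that the strictly pseudoconvex points are dense in $\dom$. Then $\sup_{B(x,t)}V\gtrsim t$ for $x\in\dom$ and small $t$.
\end{lemma}

\begin{proof}
Put $B=B(x,t/4)$. By \eqref{eq:slope}, it suffices to find the polynomials of Lemma~\ref{lm:blow} with $A$ independent of $x$ and $t$.

\emph{Case 1: $p=2$.} For small $\tau>0$ let $z_*\in\Omega$ maximize
\[
\kappa(z)\,d(z)^{1/2}\min\{1,d(z)/\tau\}^n\,(t/4-|z-x|)_+^{2n}.
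\]
By (B1), the maximum is attained, and the value at $x-\tau\nn(x)$ tends to infinity as $\tau\to0$. Put $h=d(z_*)$ and $\kappa_*=\kappa(z_*)$. The upper bound in (B1) shows that $h\to0$ and that $t/4-|z_*-x|\ge h^{1/2}$ for small $\tau$. So the last factor varies by a ratio $1+o(1)$ on $B(z_*,4h^{2/3})\subset B$. By maximality,
\[
\kappa(z)\lesssim\kappa_*\,(h/d(z))^{1/2}\qquad\text{if }z\in\Omega\cap B(z_*,4h^{2/3}),\ d(z)\ge h/4 .
\]
Let $x_0$ be the boundary point nearest to $z_*$, so that $z_*=z(-1)$, and write $\nn=\nn(x_0)$. Put $\Omega'=\{z\in\Omega:d(z)>h/4\}$. For a small fixed $r_0$, translation by $-h\nn/2$ maps $\Omega\cap B(x_0,r_0)$ into $\Omega'$. Let $g$ be holomorphic in $\Omega$. Applying (B2) to $g(\cdot-h\nn/2)$ at $z(\lambda+\frac12)$, we obtain
\begin{equation}\label{eq:eval}
|g(z(\lambda))|\lesssim\kappa_*|\RE\lambda|^{-1/2}\|g\|_{L^2(\Omega')},\qquad\lambda\in\Pi_h .
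\end{equation}

Let $f$ be the normalized Bergman kernel at $z_*$. Thus $\|f\|_{L^2(\Omega)}=1$ and $f(z_*)=\kappa_*$. By \eqref{eq:eval}, $|f(z(-L))|\le\kappa_*/2$ for a fixed large $L$. Hence
\begin{equation}\label{eq:lower}
h|\partial_\nn f(z(\lambda_0))|\ge\kappa_*/(2L)\qquad\text{for some }\lambda_0\in[-L,-1].
\end{equation}
By \eqref{eq:eval} and (B3),
\[
|\langle\varphi,f\rangle|=|\mathcal B\varphi(z_*)|/\kappa_*\lesssim h^{-\gamma}\|d^\gamma\varphi\|_{L^2(\Omega)},\qquad\varphi\in L^2(\Omega).
\]
By duality, $\|d^{-\gamma}f\|_{L^2(\Omega)}\lesssim h^{-\gamma}$.

Let $0<\eta<1$. Take a standard cutoff $\chi$ equal to $0$ for $d\le\eta h$ and to $1$ for $d\ge2\eta h$. Let $g$ be the image of $\chi f$ under the projection in (B4) with $l=m_0+1$. The weighted bound for $f$, the Cauchy estimates and interpolation give
\[
\|f-g\|_{L^2(\Omega)}\lesssim\eta^\gamma,\qquad\|g\|_{W^j(\Omega)}\lesssim(\eta h)^{-j}\quad(0\le j\le m_0+1).
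\]
It follows that
\[
\|g\|_{2,s}^2\lesssim1+\int_\Omega|\nabla^{m_0}g|^2d^{\,2(m_0-s)-1}d\mu\lesssim(\eta h)^{-2s-1}.
\]
Here we use the Cauchy estimates where $d>\eta h$. On the level surfaces of $d$ closer to the boundary we use the trace bound $C\|g\|_{W^{m_0}}\|g\|_{W^{m_0+1}}$ for the integral of $|\nabla^{m_0}g|^2$.

Jackson's theorem gives a polynomial $P$ of degree at most $A_0/h$ with
\[
\|g-P\|_{L^2(\sigma)}\lesssim A_0^{-s}\eta^{-s-1/2}h^{-1/2}.
\]
By the Cauchy estimates,
\begin{align*}
h\|\nabla(f-P)\|_{L^2(\Omega')}&\lesssim\|f-g\|_{L^2(\Omega)}+h^{1/2}\|g-P\|_{L^2(\sigma)}\\
&\lesssim\eta^\gamma+A_0^{-s}\eta^{-s-1/2},
\end{align*}
and $h\|\nabla f\|_{L^2(\Omega')}\lesssim1$. Fix $\eta$ small and then $A_0$ large, independently of $x$, $t$ and $h$. Put $Q=h\,\partial_\nn P/\kappa_*$. From \eqref{eq:eval} and \eqref{eq:lower} we get
\[
|Q(z(\lambda_0))|\ge1/(4L),\qquad|Q(z(\lambda))|\lesssim|\RE\lambda|^{-1/2}\quad\text{on }\Pi_h .
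\]
These bounds give conditions 2 and 3 of Lemma~\ref{lm:blow} for a fixed large $A$. Condition 1 follows from Lemma~\ref{lm:Bern}.

\emph{Case 2: $B$ contains a strictly pseudoconvex point $x_0$.} Use the coordinates \eqref{eq:normal} at $x_0$. Put $\Delta=\mu_1\cdots\mu_{n-1}>0$ and $\Phi_0=\zeta_n+\zeta_n^2$. On $K$ near $x_0$,
\[
-2\RE\Phi_0\ge d+\sum_{j<n}\mu_j|\zeta_j|^2+(\IM\zeta_n)^2 .
\]
We make $\Phi_0$ global in the usual way. Let $\chi\ge0$ be a cutoff with small support, equal to $1$ near $x_0$. By Kohn's theorem \cite{Ko}, the equation $\dbar e=\dbar\chi/\Phi_0$ has a solution $e\in C^\infty(K)$. Define $1/\Phi=\chi/\Phi_0-e-C$ with $C$ large. Then $\Phi$ is holomorphic in $\Omega$ and smooth on $K$, $\RE\Phi<0$ on $K\setminus\{x_0\}$, and $\Phi=\Phi_0+O(|\Phi_0|^2)$.

In what follows, the neighbourhood of $x_0$, the $O$-term and the required smallness of $h$ may depend on $x_0$. The constants in $\lesssim$ do not. Near $x_0$ we have $|\nabla\Phi|\le2$ and $|\Phi|\gtrsim d+|\zeta_n|+\sum\mu_j|\zeta_j|^2$. Hence $|\Phi(w)|\gtrsim|\Phi(y)|+d(w)$ for $w\in\Gamma(y)$ there, and $\sigma\{|\Phi|<r\}\lesssim r^n/\Delta$ for small $r$.

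Fix an integer $J>n/p$ and put $f=(1-\Phi/h)^{-J}$. Near $x_0$ we have $|\nabla^{m_0}f|\lesssim h^J(h+|\Phi|)^{-J-m_0}$. Therefore
\[
\mathcal A_sf\lesssim h^J(h+|\Phi|)^{-J-s}+O(h^J),\qquad\|f\|_{p,s}\lesssim h^{-s}(h^n/\Delta)^{1/p}.
\]
For $p=\infty$ the last bound follows directly from the estimate of $\nabla^{m_0}f$.

For $\lambda\in\Pi_h$, consider the $\zeta$-polydisc with centre $z(\lambda)$, tangential radii $c\sqrt{h/\mu_j}$ and normal radius $ch$. It lies in $\Omega$, and $d$ varies by at most $Ch$ on it. The mean value inequality gives
\[
|g(z(\lambda))|\lesssim(\Delta/h^n)^{1/p}\|g\|_{L^p(\sigma)},\qquad g\in H^p(\Omega).
\]
Jackson's theorem now provides $Q$ of degree at most $A/h$ with $|(Q-f)(z(\lambda))|\lesssim A^{-s}$ on $\Pi_h$. Since $|f|\le1$ and $f(z(\lambda))\to(1-\lambda)^{-J}$, conditions 2 and 3 of Lemma~\ref{lm:blow} hold for a fixed large $A$. Condition 1 again follows from Lemma~\ref{lm:Bern}.\qed
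\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Lemma~\ref{lm:V} shows that (a) and (b) are equivalent. Theorem~\ref{thm:C2} shows that they imply (c).

Assume (c). Then Jackson's theorem holds for all $p\le2$ and $s>0$. By Lemma~\ref{lm:Bern}, every holomorphic function smooth on $K$ is a uniform limit of polynomials on $K$. For $a\notin K$ there are such functions $g_j$ with $\sum(z_j-a_j)g_j=1$, by the theorem of Hakim and Sibony \cite{HS}. Approximate them by polynomials $q_j$. The polynomial $1-\sum(z_j-a_j)q_j$ is then small on $K$ and equals $1$ at $a$. Thus $K$ is polynomially convex, and (d) holds.

Finally, assume (d) in any of its stated forms. Lemma~\ref{lm:weak} and Theorem~\ref{thm:mono} give $V\gtrsim\delta$ near $K$. Away from $K$, polynomial convexity gives a positive lower bound for $V$. This proves (a).\qed
\end{proof}

\section{A Runge domain without Jackson's theorem}

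\begin{theorem}\label{thm:worm}
There is a smooth bounded pseudoconvex domain in $\C^2$ with polynomially convex closure in which Jackson's theorem fails for every $p\in(0,\infty]$ and every $s>0$.
\end{theorem}

\begin{proof}
On $\{z_1\ne0\}$ use the coordinates $z_1$ and $w=4(z_1z_2-1)$, and write locally $\xi=\log z_1^2=x+iy$. Let $\vartheta\ge0$ be a smooth even convex function with zero set $[-\frac12,\frac12]$ and $\vartheta(1)>1$. Put
\[
\rho=|w|^2+2\RE(we^{-ix})+\vartheta(x),\qquad\Omega=\{\rho<0\}.
\]
In these coordinates $\Omega$ is a worm domain of Diederich and Forn\ae ss \cite{DF} with small winding. It is smooth, bounded and pseudoconvex, and it is strictly pseudoconvex outside the annulus $\{w=0,\ |x|\le\frac12\}$. Stein neighbourhoods of such domains are studied in \cite{Y}.

We first show that $K$ is polynomially convex. On $K$, and hence on $\widehat K$, we have $|w|\le2$. So $z_1\ne0$ on $\widehat K$. The Oka--Weil theorem applied to $1/z_1$ then shows that $|x|\le1$ on $\widehat K$. Suppose that the maximum $\tau$ of $\rho/\cos\frac32x$ on $\widehat K$ is positive. Near a maximum point consider
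\[
e^y\big(\rho-\tau\cos\tfrac32x\big)=|we^{-i\xi/2}|^2+2\RE(we^{-i\xi})+e^y\big(\vartheta-\tau\cos\tfrac32x\big).
\]
The Laplacian of the last term in $\xi$ is $e^y(\vartheta''+\vartheta+\frac54\tau\cos\frac32x)>0$. So this function is strictly psh. Its restriction to $\widehat K$ has a local maximum at a point outside $K$, which contradicts Rossi's local maximum principle \cite{Ro}. Hence $\widehat K=K$.

Next we show that \eqref{LS} fails. Let $\theta=2\pi/5$ and consider the holomorphic curve $z_1=w^{i/(4\theta)}$ over a small sector $|\arg w|<\theta$, $0<|w|<\eps$. On this curve $x=-\arg w/(2\theta)$. On the two sides of the sector,
\[
\rho=|w|^2+2|w|\cos(\theta+\tfrac12)<0 .
\]
Thus $V$ restricts to a bounded subharmonic function in the sector that vanishes on its sides. Hence $V\lesssim|w|^{\pi/(2\theta)}=|w|^{5/4}$ on the curve. For $w>0$ we have $\rho=w^2+2w$, so $\delta\asymp w$. Therefore \eqref{LS} fails, and the last assertion of Theorem~\ref{thm:main} completes the proof.\qed
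\end{proof}

\section{Monotonicity of the extremal function}\label{sec:mono}

It remains to prove Theorem~\ref{thm:mono}. We construct a field of outward cones that is swept out by holomorphic discs. The maximum of $V$ over the opposite cones will then be psh.

Let $\ell(z,v)=\sum_jv_j\partial_j\rho(z)$. Fix $\eps_0>0$ with $\eps_0|z|^2\le1/4$ near $K$. For $z$ near $\dom$ and $\RE\ell(z,v)>0$ define
\begin{align*}
G_\pm(z,v)&=\pm\arg\ell(z,v)-\tfrac12-\eps_0|z|^2-\beta(z),\\
G_0(z,v)&=\log\frac{|v|\,|\partial\rho(z)|}{|\ell(z,v)|}-R-\Lambda|z|^2-\beta(z),
\end{align*}
where $\beta=C_1\rho+C_2\rho^2$. The constants $\Lambda,R,C_1,C_2\ge1$ will be chosen in this order. Let
\[
\mathcal C_z=\{v:\ \RE\ell(z,v)>0,\ G_+\le0,\ G_-\le0,\ G_0\le0\}.
\]
We work in a collar of $\dom$ where $|\beta|\le1/4$. There $\mathcal C_z$ contains all vectors that make a sufficiently small angle with the outer normal, and $\RE\ell(z,v)\gtrsim|v|$ on $\mathcal C_z$.

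Call an index $i\in\{+,-,0\}$ \emph{active} at $(z,v)$ if $G_i(z,v)=0$. The forms $\partial_vG_i$ with active indices are linearly independent over $\C$. Indeed, $+$ and $-$ are never both active. The form $\partial_vG_0$ vanishes on $v$, while $\partial_vG_\pm$ does not. Finally, $\partial_vG_0=0$ only if $v$ is a complex multiple of the normal, and then $G_0<0$.

We denote Levi forms by $\LL$. The first lemma is close to the computation by which Boas and Straube \cite{BS} showed that the D'Angelo form is closed on the null space of the Levi form.

\begin{lemma}\label{lm:null}
Let $X$ be a unit complex tangent vector at $z\in\dom$ with $\LL\rho(X)=0$. There is a holomorphic curve $\gamma$ with $\gamma(0)=z$, $\gamma'(0)=X$ and $\rho(\gamma(\lambda))=O(|\lambda|^3)$. There is also a smooth function $a(\lambda)>0$ such that $\xi(\lambda)=a(\lambda)\partial\rho(\gamma(\lambda))$ satisfies, at $\lambda=0$,
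\[
|\xi|=1,\qquad\xi_{\bar\lambda}=\xi_{\lambda\bar\lambda}=0,\qquad|\xi_\lambda|\le C_0 .
\]
The constant $C_0$ depends only on $\rho$.
\end{lemma}

\begin{proof}
The Levi form is semidefinite, so in \eqref{eq:normal} we may take $X=\partial/\partial\zeta_1$ and $\mu_1=0$. Let $\gamma$ be the $\zeta_1$-axis. Since $\phi_{\zeta_1}=O(|\zeta|^2)$, there is a complex tangent field of the form $\partial/\partial\zeta_1+O(|\zeta|^2)\partial/\partial\zeta_n$. Pseudoconvexity gives $\phi_{\zeta_1\bar\zeta_1}+O(|\zeta|^2)\ge0$ on $\dom$. Hence the gradient of $\phi_{\zeta_1\bar\zeta_1}$ vanishes at the origin.

It follows that $\partial_{\bar\lambda}$ and $\partial_\lambda\partial_{\bar\lambda}$ annihilate each $(\partial\rho_0/\partial\zeta_j)\circ\gamma$ at $0$. This remains true in the original coordinates, because the transition matrix is holomorphic. Along $\gamma$, the form $\partial\rho$ is a positive multiple of $\partial\rho_0$ up to $O(|\lambda|^3)$. This gives $a$, which we normalize so that $|\xi(0)|=1$. The equation $\xi_{\bar\lambda}(0)=0$ bounds $a_{\bar\lambda}(0)$ in terms of $\rho$. As $a$ is real, it also bounds $a_\lambda(0)$, and hence $\xi_\lambda(0)$.\qed
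\end{proof}

\begin{lemma}\label{lm:cone}
The constants can be chosen so that the following holds for all $z$ in a collar of $\dom$, all $v\in\mathcal C_z$ and all unit vectors $X\in\Cn$. There is $Y\in\Cn$ such that
\begin{equation}\label{eq:star}
\partial G_i(X,Y)=0,\qquad\LL G_i(X,Y)<0\qquad\text{for all active }i .
\end{equation}
Here $(X,Y)$ is a tangent vector at $(z,v)$.
\end{lemma}

\begin{proof}
By homogeneity assume $|v|=1$. Since the active forms $\partial_vG_i$ are independent, solvability of \eqref{eq:star} is an open condition on $(z,v,X)$. It therefore suffices to treat the triples with $z\in\dom$. They form a compact set that does not depend on $C_1$ or $C_2$.

First let $X$ be as in Lemma~\ref{lm:null}. Restrict $G_i$ to the holomorphic curve $(\gamma(\lambda),v(\lambda))$, where
\[
v(\lambda)=e^{q\lambda}\big(v+\lambda\eta\,\overline{\xi(0)}\big),\qquad q,\eta\in\C .
\]
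The term $\beta$ is $O(|\lambda|^3)$ on this curve. In the other terms we may replace $\partial\rho$ by $\xi$ and $\ell$ by $\tilde\ell=\sum\xi_jv_j$. By Lemma~\ref{lm:null}, both $\partial_{\bar\lambda}\log\tilde\ell$ and $\partial_\lambda\partial_{\bar\lambda}\log\tilde\ell$ vanish at $0$. Hence, at $\lambda=0$,
\[
\partial_\lambda\partial_{\bar\lambda}G_\pm=-\eps_0,\qquad
\partial_\lambda\partial_{\bar\lambda}G_0\le\tfrac12|\eta|^2+\tfrac12C_0^2-\Lambda .
\]
If the index $0$ is not active, take $\eta=0$. If it is active, then $|\tilde\ell(0)|\le e^{-R}$. The function $G_0$ does not depend on $q$, and the equation $\partial_\lambda G_0=0$ reads
\[
\big(1-|\tilde\ell(0)|^2\big)\eta=-\sum_j\partial_\lambda\xi_j(0)\,v_j+\tilde\ell(0)\,O(1+\Lambda),
\]
with a right-hand side independent of $\eta$. Fix $\Lambda>(2C_0+1)^2$, and then take $R$ so large that the solution satisfies $|\eta|\le2C_0+1$. Then $\partial_\lambda\partial_{\bar\lambda}G_0<0$. If $+$ or $-$ is active, choose $q$ to make the corresponding first derivative vanish. This proves \eqref{eq:star} with $Y=v'(0)$.

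Next consider all complex tangent vectors $X$. With $\beta=0$, \eqref{eq:star} is solvable in a neighbourhood of the triples just treated. Outside this neighbourhood $\LL\rho(X)\ge c>0$, and the linear equations in \eqref{eq:star} have uniformly bounded solutions. Subtracting $C_1\rho$ does not change these equations, and it lowers each Levi form by $C_1\LL\rho(X)\ge0$. So for large $C_1$, \eqref{eq:star} is solvable for all complex tangent $X$. By openness it is solvable when $|\partial\rho(X)|$ is small.

Finally, subtracting $C_2\rho^2$ changes no first derivative on $\dom$, and it lowers each Levi form by $2C_2|\partial\rho(X)|^2$. A large $C_2$ takes care of the remaining triples.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mono}]
Choose $\eps_1>0$ so small that $\rho(z-v)\le\rho(z)-c|v|$ for $v\in\mathcal C_z$ with $|v|\le\eps_1$. Take a collar $\{|\rho|<\eps_2\}$ in which Lemma~\ref{lm:cone} holds, with $\eps_2<c\eps_1/2$. Define there
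\[
\Psi(z)=\max\{V(z-v):\ v\in\mathcal C_z\cup\{0\},\ |v|\le\eps_1\}.
\]
This function is bounded and upper semicontinuous. It satisfies $\Psi\ge V$, and it vanishes where $\rho\le0$.

We claim that $\Psi$ is psh. Fix $z$ and a unit vector $X$. If $\Psi(z)=V(z)$, the submean inequality at $z$ follows from $\Psi\ge V$. Otherwise the maximum is attained at some $v\in\mathcal C_z$ with $0<|v|<\eps_1/2$. Take $Y$ from Lemma~\ref{lm:cone} and put $v(\lambda)=v+\lambda Y+\lambda^2Y'$. By independence of the active forms, we can choose $Y'$ so that the coefficient of $\lambda^2$ in each active $G_i(z+\lambda X,v(\lambda))$ vanishes. For these indices
\[
G_i(z+\lambda X,v(\lambda))=\LL G_i(X,Y)|\lambda|^2+o(|\lambda|^2)\le0 .
\]
Thus $v(\lambda)\in\mathcal C_{z+\lambda X}$ for small $\lambda$, and
\[
\Psi(z+\lambda X)\ge V(z+\lambda X-v(\lambda)),
\]
with equality at $\lambda=0$. The right-hand side is subharmonic in $\lambda$, which proves the claim.

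Extend $\Psi$ by zero to $\Omega$. Since $K$ is polynomially convex, $V$ has a positive minimum on $\{\rho=\eps_2/2\}$. Choose $c'>0$ with $c'\Psi<V$ near this surface. The function equal to $\max\{V,c'\Psi\}$ inside the surface and to $V$ outside is psh, has logarithmic growth and vanishes on $K$. By the extremal property of $V$, we get $c'\Psi\le V$ near $K$.

Now let $z=x+t\nn(x)$ and $w\in B(x,ct)$, with $c$ small and $t<c$. Then $z-w\in\mathcal C_z$. Hence $V(w)\le\Psi(z)\le V(z)/c'$.\qed
\end{proof}

\end{document}
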